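\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\lk{\mathrm{lk}}
\def\AS{\mathrm{AS}}
\def\IHX{\mathrm{IHX}}
\def\STU{\mathrm{STU}}
\def\sfI{\mathsf{I}}
\def\Zc{\check Z}
\def\sminus{\smallsetminus}
\def\Aline{\A(\uparrow_{X\cup K})}
\def\Astar{\A(\ast_{X\cup K})}

\begin{document}

\title{The Euler degree of the Kontsevich integral and the null-move: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases:} Kontsevich integral, Aarhus integral,
claspers, null-move, Euler degree, finite type invariants.}

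\begin{abstract}
Garoufalidis and Rozansky showed that the Euler degree $n$ part of the
Kontsevich integral of a knot in an integral homology sphere has type $n$ with
respect to the null-move. We give a short proof, which treats all knots and all
null claspers at once. Weigh a diagram on a surgery presentation by its number
of trivalent vertices minus its number of legs on the knot. The alternating sum
over $m$ null claspers is the integral of a product of one factor of weight at
least $0$ and $m$ factors of weight at least $1$, and integration turns weight
into Euler degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is the Euler degree?}

By a {\em pair} $(M,K)$ we mean an oriented knot $K$, with its Seifert framing,
in an oriented integral homology $3$-sphere $M$. The Kontsevich integral, as
extended by Le--Murakami--Ohtsuki \cite{LMO}, assigns to a pair an element
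$Z(M,K)$ of $\A(\ast)$. This is the $\BQ$-vector space of vertex-oriented
unitrivalent graphs modulo $\AS$ and $\IHX$, completed with respect to the
Vassiliev degree (half the number of vertices).

The {\em Euler degree} of a graph with $t$ trivalent vertices and $u$ legs is
$t-u$, which is $-2$ times its Euler characteristic. It defines a second grading
of $\A(\ast)$. We write $\A_n(\ast)$ for the part of Euler degree $n$, and $Z_n$
for the component of $Z$ in $\A_n(\ast)$.

\subsection{The null-move}

Our conventions for claspers \cite{Ha} are those of \cite{GGP}; in particular,
every component of a clasper has degree at least $1$. A clasper in $M\sminus K$
is {\em null} if each of its leaves is zero in $H_1(M\sminus K,\BZ)$. Given
disjoint null claspers $G=\{G_1,\dots,G_m\}$, of any degrees, set
$$
[(M,K),G]=\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}(M,K)_{G_I},
$$
where $(M,K)_{G_I}$ is obtained by surgery on the $G_i$ with $i\in I$.
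An invariant of pairs has {\em null-type} $n$ if its linear extension kills all
such sums with $m=n+1$. The following is Theorem 1 of
Garoufalidis--Rozansky \cite{GR}.

\begin{theorem}\label{thm.main}
For every pair $(M,K)$ and every collection $G$ of $m$ disjoint null claspers,
$Z([(M,K),G])$ is a series of graphs of Euler degree at least $m$.
Thus, for every $n$, the invariant $Z_n$, with values in $\A_n(\ast)$, has
null-type $n$.
\end{theorem}

Since $Z(M,K)$ is group-like \cite{LMO,JMM}, its logarithm is its linear
projection onto the connected graphs. A connected graph with $n+1$ loops has
Euler degree $2n$. So we also recover the consequence drawn in \cite{GR} for the
loop expansion.

\begin{corollary}
The $(n+1)$-loop part of $\log Z$ has null-type $2n$.
\end{corollary}

\subsection{Earlier proofs}

The obstacle in Theorem \ref{thm.main} is that a graph of given Euler degree can
carry arbitrarily many legs on $K$, or {\em hairs}. The proof in \cite{GR},
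written out there for claspers in the complement of the unknot, deals with the
hairs by summing them. It alternates over the arms of the claspers, finds the
matrix of hairy struts using the Kontsevich integral of the long Hopf link
\cite{BLT}, rewrites the Aarhus integral with the inverse of that matrix, and
then counts legs. One can also deduce the theorem from the corresponding
property of the rational lift of $Z$, proved by Garoufalidis--Kricker \cite{GK}
and, for more general surgeries, by Moussard \cite{Mo}. That route needs the
construction of the lift, an integration theory for graphs with beads, and the
comparison of the lift with $Z$. Lescop \cite{Les} has parallel results for an
invariant defined by configuration spaces.

We do not sum the hairs; we charge $-1$ for each of them. This gives a
multiplicative filtration on the ordinary algebra of diagrams, before any
integration is done, and the theorem is read off from a single product,
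Equation \eqref{eq.product} below. No value of the Kontsevich integral is needed
beyond its struts, and the linking matrix is never written down. Beads, Hopf link
formulas and the unknotting of $K$ play no part.

Several ingredients are borrowed. When $K$ is absent, our filtration is the
$i$-filter of Le \cite{Le}. Comparing a Borromean tangle with a trivial one is
the usual way to prove universality of the LMO invariant \cite{Le,CHM}, and
Conant--Mostovoy--Stanford \cite[Proposition 33]{CMS} make a local computation of
the same kind for doubled delta moves on knots in $S^3$. That trees with two
adjacent hairs vanish is familiar, and underlies the list of hairy diagrams in
\cite{GR}. Our contribution is the use of the corrected count as a filtration,
which lets the argument for closed manifolds run in the presence of a knot.

\subsection{Plan of the paper}

There are two independent parts.

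\noindent $\bullet$
Section \ref{sec.weight} defines the weight and proves three lemmas about it.
It involves no topology.

\noindent $\bullet$
Section \ref{sec.surgery} recalls the definition of $Z(M,K)$, presents all the
pairs $(M,K)_{G_I}$ by filling boxes in one surgery link, and proves
Theorem \ref{thm.main}.

\section{A weight for unitrivalent graphs}\label{sec.weight}

\subsection{A brief review of diagrams}

Fix a finite set $X$ and one more label $K$. Let $\Aline$ be the completed
algebra of diagrams on oriented intervals labeled by $X\cup\{K\}$, modulo $\AS$,
$\IHX$ and $\STU$. In a product, the legs of the second factor come after those
of the first on each interval. Let $\Astar$ be the completed algebra of
unitrivalent graphs with legs colored by $X\cup\{K\}$, modulo $\AS$ and $\IHX$,
under disjoint union. Averaging over all ways of placing the legs on their
intervals defines an isomorphism of graded coalgebras
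$$
\chi:\Astar\longrightarrow\Aline ,
$$
see \cite{B1,B2}. If $g\in\Aline$ is group-like, then $\chi^{-1}g=\exp(c)$ for a
series $c$ of connected graphs. A {\em strut} $\sfI_{xy}$ is a single edge with
ends colored $x$ and $y$, and the {\em strut part} of $g$ is the part of $c$ made
of struts. An {\em $X$-strut} is one with $x,y\in X$.

Let $Q=(Q_{xy})$ be an invertible symmetric matrix indexed by $X$, with inverse
$(Q^{xy})$. Call $g\in\Aline$ {\em $Q$-Gaussian} if
\begin{equation}\label{eq.gauss}
\chi^{-1}g=\exp\Big(\frac12\sum_{x,y\in X}Q_{xy}\,\sfI_{xy}\Big)\,P ,
\end{equation}
where no graph in $P$ has an $X$-strut as a component. The {\em Aarhus integral}
$\int g\in\A(\ast)$ is obtained from $P$ by summing over all ways of gluing the
$X$-colored legs in pairs, with a factor $-Q^{xy}$ for each $x$-leg glued to a
$y$-leg \cite{A}. The $K$-colored legs remain. For fixed $Q$, the $Q$-Gaussian
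elements form a vector space on which $\int$ is linear.

\subsection{The Symmetrization, Positivity and Integration Lemmas}

\begin{definition}
The {\em weight} of a diagram $D$, in either algebra, is
$$
w(D)=\#\{\text{trivalent vertices of }D\}-\#\{\text{legs of $D$ labeled }K\}.
$$
Points where legs meet the intervals do not count as trivalent vertices.
For $p\in\BZ$, let $\W_p\subset\Aline$ and $\W_p^\ast\subset\Astar$ consist of the
series of diagrams of weight at least $p$.
\end{definition}

Weight is additive under both products, so
$$
\W_p\,\W_q\subset\W_{p+q},\qquad \W^\ast_p\,\W^\ast_q\subset\W^\ast_{p+q}.
$$
The $\AS$ and $\IHX$ relations preserve it, so it is a grading of $\Astar$.

\begin{lemma}[Symmetrization]\label{lem.sym}
$\chi(\W^\ast_p)=\W_p$.
\end{lemma}

\begin{proof}
Clearly $\chi(\W^\ast_p)\subset\W_p$. For the converse, we work in a fixed
Vassiliev degree and induct on the number of legs. Let $D$ be a diagram on
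intervals with $w(D)\geq p$, and let $\bar D\in\W_p^\ast$ be its underlying
colored graph. Then $\chi(\bar D)$ is an average of diagrams which differ from
$D$ in the order of their legs. By $\STU$, exchanging two adjacent legs costs a
diagram in which they are merged into one leg through a new trivalent vertex.
This raises the weight by $2$ on the interval $K$, and by $1$ on any other.
Hence $D-\chi(\bar D)$ is a combination of diagrams with fewer legs and weight
greater than $p$, and it lies in $\chi(\W^\ast_p)$ by induction.
\end{proof}

\begin{lemma}[Positivity]\label{lem.pos}
Let $g\in\Aline$ be group-like.
\begin{itemize}
\item[(a)] If the strut part of $g$ consists of $X$-struts, then $g\in\W_0$.
\item[(b)] If $g$ has no legs on $K$ and its strut part is zero, then
$g\in1+\W_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=\chi(\exp c)$, with $c$ a series of connected graphs. It is enough to
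show that $c\in\W^\ast_0$ in case (a), and that $c\in\W^\ast_1$ in case (b).

(a) A connected graph $D$ with $r$ loops has Euler degree $2r-2$. If it has $\ell$
legs colored by $X$, then
$$
w(D)=2r-2+\ell .
$$
So $w(D)<0$ only when $D$ is a tree with at most one $X$-colored leg. By
hypothesis no strut of this kind occurs in $c$. If $D$ is not a strut, root it
at its $X$-colored leg, or at any leg if $\ell=0$. A trivalent vertex farthest
from the root carries two $K$-colored legs. Exchanging them gives $D=-D$ by
$\AS$, so $D=0$.

(b) Each graph in $c$ has a trivalent vertex and no $K$-colored leg.
\end{proof}

\begin{lemma}[Integration]\label{lem.int}
If $g\in\W_p$ is $Q$-Gaussian, then $\int g$ is a series of graphs of Euler degree
at least $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.sym}, $\chi^{-1}g\in\W_p^\ast$. Since $X$-struts have weight
$0$, dividing by the exponential in \eqref{eq.gauss} gives $P\in\W^\ast_p$. Gluing
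$X$-colored legs changes neither the number of trivalent vertices nor the number
of $K$-colored legs. Afterwards all legs are $K$-colored, and the weight is the
Euler degree.
\end{proof}

\section{Null claspers and the Aarhus integral}\label{sec.surgery}

\subsection{A brief review of the invariant $Z(M,K)$}

Let $J\cup K$ be a framed oriented link in $S^3$, and let $X$ be the set of
components of $J$. Choose a base point on each component, and a projection cut
into horizontal slices which are parenthesized tangles. Compose the Kontsevich
integrals of the slices \cite{LM,B3}, and cut the circles open at the base
points. Finally, put a copy of $\nu$, the Kontsevich integral of the unknot, at
the start of each interval labeled by $X$. The result is an element
$\Zc(J\cup K)\in\Aline$, which depends on our choices. We use three standard facts.

\begin{itemize}
\item[(Z1)] Suppose that a slice is vertical apart from a string link $\beta$ on
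consecutive upward strands, grouped together by the parentheses. Then its value
is $Z(\beta)$ on those strands, with no legs on the others. The trivial string
link has value $1$. See \cite{LM,B3}.

\item[(Z2)] The elements $Z(\beta)$ and $\Zc(J\cup K)$ are group-like. Their
strut part is $\frac12\sum\lk(x,y)\,\sfI_{xy}$, summed over all ordered pairs of
components, where $\lk(x,x)$ is the framing. See \cite[Parts I and II]{A}.

\item[(Z3)] Suppose that the linking matrix $Q$ of $J$ is unimodular, that $K$ is
$0$-framed, and that $\lk(K,x)=0$ for all $x\in X$. By (Z2), $\Zc(J\cup K)$ is
$Q$-Gaussian. For any of the above choices,
$$
Z(S^3_J,K)=N_Q\int\Zc(J\cup K),
$$
where $N_Q$ is a series of graphs without legs that depends only on the numbers
of positive and negative eigenvalues of $Q$.
\end{itemize}

Fact (Z3) is the definition of $Z(M,K)$ with which \cite{GR} works. For its
independence of choices and its agreement with \cite{LMO}, see
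\cite[Parts II and III]{A} and \cite[Section 1.1 and Proposition 2.2]{BL}.

\subsection{One surgery link for all the pairs}

\begin{lemma}\label{lem.boxes}
Let $G_1,\dots,G_m$ be disjoint null claspers in $M\sminus K$. There are a framed
oriented link $J\cup K$ in $S^3$, a finite set of disjoint boxes, each assigned
to one of the $G_i$, and a $3$-strand string link $\beta$ with zero linking
matrix, with the following properties.
\begin{itemize}
\item[(a)] $K$ is $0$-framed, misses the boxes, and has linking number $0$ with
each component of $J$.
\item[(b)] Each box meets $J$ in three vertical upward strands, and no component
of $J$ contains two of these strands, whether in one box or in different boxes.
\item[(c)] For $I\subset\{1,\dots,m\}$, let $J_I$ be obtained from $J$ by putting
$\beta$ in every box assigned to a $G_i$ with $i\in I$. Then
$(S^3_{J_I},K)=(M,K)_{G_I}$.
\end{itemize}
\end{lemma}

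\begin{proof}
Write $M=S^3_L$, with $K$ disjoint from the surgery tori. Sliding $K$ over a
component of $L$ is an isotopy in $M$, and it adds to the vector
$(\lk(K,x))_{x\in L}$ a column of the linking matrix of $L$, with either sign.
That matrix is unimodular, so we can make the vector zero. Then linking with $K$
in $S^3$ vanishes on the framing curves of $L$, and so defines the isomorphism
$H_1(M\sminus K,\BZ)\to\BZ$. In particular, the Seifert framing of $K$ in $M$ is
its $0$-framing in $S^3$. Carry the claspers along with this isotopy, and then
move them off the surgery tori in $M\sminus K$, by general position. Being null,
their leaves have linking number $0$ with $K$ in $S^3$.

We now recall what surgery on a clasper is \cite[Sections 1.3 and 2.3]{GGP}.
One breaks the clasper into Y-graphs, inserting a small Hopf link of two new
leaves in each edge that joins two internal vertices. The new leaves do not link
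$K$ either. One then does surgery on a six-component link in a neighborhood of
each Y-graph. It consists of the three leaves and three $0$-framed Borromean
rings. The rings are entangled in a ball around the vertex, which meets each of
them in one arc and misses the leaves. Outside the ball, each ring runs along an
edge and around the corresponding leaf.

Replace the three arcs in the ball by trivial ones, so that the rings become
$0$-framed meridians of the leaves. Each leaf then cancels against its meridian
(move $K_5$ of \cite[Section 2.1]{GGP}), so surgery on the modified link leaves
the neighborhood of the Y-graph unchanged. Identify the ball with a box in which
the trivial framed arcs are the vertical strands, and orient the rings so that
these point upward. The original arcs have the same endpoints, so they form a
string link $\beta$ in the box. Its linking matrix is zero, because that is so
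for both the Borromean rings and the unlink.

Let $J$ be the union of $L$ and all the modified six-component links, and assign
each box to the clasper it came from. The rings are small meridians of the
leaves up to isotopy, so they do not link $K$. Properties (a)--(c) now hold by
construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Take $J$ and $\beta$ from Lemma \ref{lem.boxes}. Since the linking matrix of
$\beta$ is zero, all the links $J_I\cup K$ have the same linking matrix. Let $Q$
be that of $J$; it is unimodular because $J=J_\emptyset$ presents $M$. Thus (Z3)
applies to every $J_I\cup K$, with the same $Q$.

Choose a projection of $J\cup K$ in which each box has a slice to itself, with
its three strands grouped together and all other strands vertical. If a
component passes through a box, put its base point just above that box. Use
these choices for every $I$. Let
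$$
a=\Zc(J\cup K),
$$
and let $b_i\in\Aline$ be the product, over the boxes assigned to $G_i$, of
$Z(\beta)$ placed on the three intervals that pass through the box. Different
boxes involve different intervals, and each box lies at the end of its three
intervals. So (Z1) gives $\Zc(J_I\cup K)=a\prod_{i\in I}b_i$, and therefore
\begin{equation}\label{eq.product}
\sum_{I}(-1)^{|I|}\,\Zc(J_I\cup K)=a\,(1-b_1)\cdots(1-b_m).
\end{equation}

By (Z2) and Lemma \ref{lem.boxes}(a), the element $a$ is group-like and has only
$X$-struts in its strut part. Hence $a\in\W_0$, by Lemma \ref{lem.pos}(a).
Each copy of $Z(\beta)$ is group-like, with no legs on $K$ and zero strut part.
Hence $1-b_i\in\W_1$, by Lemma \ref{lem.pos}(b). It follows that
\eqref{eq.product} lies in $\W_m$. It is also $Q$-Gaussian, as each term on its
left side is. By (Z3) and the linearity of the integral,
$$
Z([(M,K),G])=N_Q\int a\,(1-b_1)\cdots(1-b_m).
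$$
By Lemma \ref{lem.int} the integral has Euler degree at least $m$, and the graphs
in $N_Q$, having no legs, have Euler degree at least $0$. This proves the theorem.
\qed

\begin{remark}
The theorem holds for the other common normalizations of $Z$. Dividing $Z(M,K)$
by the LMO invariant of $M$ amounts to discarding the graphs that have a closed
component, which is a linear operation preserving the Euler degree. Dividing by
$\nu$, for either product, does not lower the Euler degree, by Lemmas
\ref{lem.sym} and \ref{lem.pos}(a) with $X$ empty.
\end{remark}

\begin{remark}
The weight bounds $Z([(M,K),G])$ from below without computing it. The leading
term, which \cite{GR,GK,Mo} express through equivariant linking numbers, is a
separate matter, and is not needed for Theorem \ref{thm.main}.
\end{remark}

\end{document}
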